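# A short proof of well-posedness for a compressible liquid with a free boundary, with or without surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the two main theorems of Coutand, Hole and Shkoller on the three-dimensional free-boundary compressible Euler equations, in their energy classes and without loss of derivatives. One approximation treats both positive and zero surface tension. Its coefficients are computed from the mollified past of the solution, so solving it amounts to solving a linear scalar wave equation. One elementary energy inequality then gives both the uniform bounds and uniqueness. We also show that the theorems need a hypothesis on the initial vorticity which their original statements omit.

## 1. Statement, earlier work, and what is new

### 1.1 The theorem

A liquid initially occupies a bounded domain $\Omega_0\subset\mathbb R^3$, with velocity $u_0$ and density $\rho_0$. The pressure $p$ is any smooth function of $\rho>0$ with $dp/d\rho>0$, for instance the law $p=\alpha\rho^\gamma-\beta$ of [CHS]. Let $h$ be the enthalpy, $dh=dp/\rho$. We regard $\rho$, $p$ and $c=\rho^{-1}d\rho/dh>0$ as functions of $h$.

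Put $r=5$ if the surface tension $\sigma$ is positive, and $r=4.5$ if $\sigma=0$. A domain of class $H^r$ can be written $\Omega_0=\eta_0(\Omega)$, where $\Omega$ is smooth and $\eta_0\in H^r(\Omega)$ is an embedding of $\overline\Omega$. Let $\Gamma=\partial\Omega$. The Lagrangian equations are

$$\eta_t=v,\quad v_t+\nabla h=0,\quad c(h)h_t+\operatorname{div}v=0\ \text{ in }\Omega,\qquad p(h)=\sigma H(\eta)\ \text{ on }\Gamma, \tag{1}$$

with $(\eta,v,\rho)=(\eta_0,u_0\circ\eta_0,\rho_0\circ\eta_0)$ at $t=0$. We use the following notation.

- $D$ is the gradient in the labels and $\nabla=(D\eta)^{-T}D$. The operators $\operatorname{div}$, $\operatorname{curl}$ and $\Delta$ are formed with $\nabla$.
- $n$, $H$ and $\Delta_\Gamma$ are the outward normal, the sum of the principal curvatures, and the Laplacian of $\eta(\Gamma)$.
- $\bar\partial$ ranges over a fixed finite family of smooth vector fields that are tangent to $\Gamma$, span its tangent planes, and span $\mathbb R^3$ at interior points.
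- $\|\cdot\|_s$ and $|\cdot|_s$ are the norms of $H^s(\Omega)$ and $H^s(\Gamma)$.

With $J=\det D\eta/\det D\eta_0=\rho|_{t=0}/\rho$, the energies of [CHS] are

$$E=1+\sum_{j\le5}\|\partial_t^j\eta\|_{5-j}^2+|n\cdot v_{ttt}|_1^2+\sum_{j\le2}|n\cdot\bar\partial^2\partial_t^jv|_{2.5-j}^2\qquad(\sigma>0),$$

$$E=1+\sum_{j\le7}\|\partial_t^j\eta\|_{4.5-j/2}^2+\sum_{j\le5}\|\partial_t^jJ\|_{4.5-j/2}^2+\|\partial_t^6J\|_1^2\qquad(\sigma=0).$$

In [CHS] the labels lie in $\Omega_0$; the two versions of $E$ bound each other polynomially. The initial derivatives $\eta_j=\partial_t^j\eta(0)$ and $h_j=\partial_t^jh(0)$ are computed formally from the interior equations. The hypotheses of [CHS] are:

- **(H1)** $\Omega_0$ is of class $H^r$, $u_0\in H^4$, $\rho_0\in H^4$ ($H^{4.5}$ if $\sigma=0$), $\rho_0\ge2\lambda>0$, and $M:=E(0)<\infty$.
- **(H2)** $\partial_t^j(p-\sigma H)=0$ on $\Gamma$ at $t=0$, for $j\le3$ if $\sigma>0$ and for $j\le6$ if $\sigma=0$.
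- **(H3)** If $\sigma=0$, then $-\partial_np\ge2\nu>0$ on $\Gamma$ at $t=0$.

Throughout, $P$ denotes a polynomial whose coefficients depend only on $\eta_0$, $\sigma$, $\nu$, the pressure law and the range of $\rho_0$.

**Theorem 1.** *Assume (H1)–(H3) and*

$$W:=1+\|\operatorname{curl}u_0\|_{H^{r-1}(\Omega_0)}<\infty. \tag{V}$$

*Then (1) has a solution on some interval $[0,T]$, $T>0$, such that each $\eta(t)$ is an embedding, $\rho\ge\lambda$, and*

$$\sup_{[0,T]}E\le P(E(0)).$$

*If $\sigma=0$, then $-\partial_np\ge\nu$ on $\Gamma$. The solution is unique among solutions with $\sup E<\infty$.*

For the law of [CHS], the boundary condition also gives $\sigma H>-\beta$. So these are the conclusions of [CHS, Theorems 1.1 and 1.2]. Condition (V) does not appear in those statements (we refer to the arXiv version), but their conclusions imply it.

**Proposition 2.** *If (1) has a solution with $\eta\in L^\infty(0,T;H^r)$ and $v\in L^\infty(0,T;H^4)$, then (V) holds.*

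Thus Theorem 1 proves the conclusions of [CHS] for every datum for which they are true. The condition is not automatic. For $\sigma>0$, take a ball, a constant density with $p=\sigma H$, and a compactly supported $u_0\in H^4$ with $\operatorname{curl}u_0\notin H^4$. These data satisfy (H1) and (H2) but not (V).

### 1.2 Earlier proofs

For $\sigma=0$, Lindblad [Li] and Trakhinin [Tr] proved existence by Nash–Moser iteration, with loss of derivatives. The proof in [CHS] uses three nested regularizations and a fixed-point argument. It reaches $\sigma=0$ through a further limit.

Later proofs for $\sigma=0$ use tangential smoothing followed by an iteration [GLL, LZ1], or an Eulerian equation for the surface [WZZ]. For graph domains, C. Luo and J. Zhang [LZ2] treat $\sigma>0$, with estimates uniform in the Mach number and, under the Taylor condition, in $\sigma$. For $\sigma=0$, T. Luo and R. Zhang [LuZ] prove Hadamard well-posedness for velocities in $H^s$, $s>3$. They use a regularized Euler scheme with boundary corrections at each step. These last two papers prove more than [CHS] in directions we do not pursue.

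### 1.3 What is new

The main novelty is the proof, which rests on three simplifications.

1. **A delayed linear scheme.** All coefficients are computed from a time-delayed mollification of the unknown, so no iteration is needed. One correction term restores the boundary energy that mollification destroys. The mollifier need not commute with anything except $\partial_t$.
2. **Lifting of boundary errors.** The troublesome curvature terms are removed by changing the unknowns in the interior (Lemma 5). No cancellation among them is needed.
3. **Soft smoothing of the data.** The implicit function theorem gives smooth data that are compatible up to a finite-dimensional error (Lemma 6).

Uniqueness is obtained in the existence class, whereas [CHS] require one more derivative.

Theorem 1.2 of [CHS] is titled "the zero surface tension limit", but what it asserts is existence and uniqueness for $\sigma=0$. We construct that solution directly. We neither use nor reprove the $\sigma$-uniform estimates through which [CHS] reach it.

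Several ingredients are borrowed. The div–curl framework is that of [CS, CHS], and the good unknowns are Alinhac's [Al]. Delayed mollification appears in [CKN], and linearizing at a smoothed state is familiar from Nash–Moser theory. Restoring compatibility by a small forcing is done in [CHS]. Wave equations with dynamic boundary conditions are used for liquids in [Ol, MSW], and the compressible Cauchy invariant in [DK]. An incompressible analogue of Proposition 2 is in [AKOT].

## 2. Tools

### 2.1 Norms

Put $(\kappa,m)=(1,4)$ if $\sigma>0$, and $(\kappa,m)=(\frac12,7)$ if $\sigma=0$. Then $r=4+\kappa$ and $\kappa m=3+\kappa$. Write $\partial w=(w,w_t,Dw)$ and, at a fixed time,

$$[w]_s=\sum_{\kappa j\le s}\|\partial_t^jw\|_{s-\kappa j}.$$

We say $w\in X^s$ if this is finite. Our working norm is

$$\mathcal N(\eta,h)=[\partial\eta]_{3+\kappa}+[\partial h]_3\simeq\|\eta\|_r+\sum_{j<m}\|\partial_t^j(\eta_t,h)\|_{4-\kappa j}+\|\partial_t^m(\eta_t,h)\|_0 .$$

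In dimension $k$ we have the Sobolev product rule

$$H^{s_1}\cdot H^{s_2}\subset H^s\quad\text{if } s\le\min(s_1,s_2),\quad s_1+s_2>0,\quad s<s_1+s_2-k/2 .$$

Hence $X^s$ is an algebra, stable under smooth composition, for $s\ge2$, and $X^2\cdot X^1\subset X^1$. By (H1) and the interior equations, the initial value of $\mathcal N$ is at most $P(M)$.

### 2.2 Elliptic estimates

We use three standard linear facts.

- **(E1)** For $\eta=\eta_0$ and $2\le s\le r$, the map $\Delta:H^s\cap H_0^1\to H^{s-2}$ is an isomorphism. The map $(\Delta,\partial_n):H^s\to H^{s-2}\times H^{s-3/2}(\Gamma)$ is Fredholm, and its kernel is the constants. (See [ChS, Corollary 3.8] for integer orders. The others follow by interpolation and, above $s=4$, by commuting once with $\bar\partial$.)
- **(E2)** $1-\Delta_\Gamma:H^s(\Gamma)\to H^{s-2}(\Gamma)$ is an isomorphism for $0\le s\le3.5$, uniformly for $\eta$ near $\eta_0$ in $H^4$.
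- **(E3)** On a bounded Lipschitz domain, each field $w\in H^s$, $s\ge1$, is a gradient plus a field $w'$ with $\|w'\|_s\le C(\|\operatorname{curl}w\|_{s-1}+\|w\|_0)$ [CM, Theorem 1.1].

**Lemma 3.** *For $\eta$ near $\eta_0$ in $H^4$,*

$$\|w\|_s\le C\big(\|\operatorname{div}w\|_{s-1}+\|\operatorname{curl}w\|_{s-1}+\|w\|_0+\Lambda\big),$$

*where, for an integer $l\le s$, we may take either*

- *(a) $\Lambda=\|\bar\partial^lw\|_{s-l}$, if $1\le l\le s\le4$; or*
- *(b) $\Lambda=|n\cdot\bar\partial^lw|_{s-l-1/2}$, if $1\le s\le r-1$ and $l\ge\max(0,s-3)$.*

*Proof.* Replacing $\eta$ by $\eta_0$ changes the right side by at most $C\|\eta-\eta_0\|_4\|w\|_s$. So we may take $\eta=\eta_0$.

At each point, $Dw$ is a linear function of $\operatorname{div}w$, $\operatorname{curl}w$ and $\bar\partial w$. Indeed, if $\bar\partial w=0$ at a boundary point, then $\nabla w=n\otimes z$, with $\operatorname{div}w=n\cdot z$ and $\operatorname{curl}w=n\times z$. This gives (a) for $l=1$. Apply it to $\bar\partial w,\bar\partial^2w,\dots$ for general $l$.

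The estimate with $\Lambda=|n\cdot w|_{s-1/2}$ follows from (E3) and the Neumann estimate in (E1). For general $l$ in (b), move $\bar\partial$ past $n$ one derivative at a time. In both inductions the commutators are $O(\|w\|_{s-1/4})$ and are absorbed by interpolation. ∎

### 2.3 The curvature

Let $\sigma>0$. The first variation of mean curvature is

$$\sigma H'(\eta)\xi=L(n\cdot\xi)+b\cdot\xi,\qquad L=\sigma(1-\Delta_\Gamma),\quad b=\sigma\big(\nabla_\Gamma H-(1+|\mathrm{II}|^2)n\big), \tag{2}$$

where $\mathrm{II}$ is the second fundamental form. We extend $n$ to $\Omega$ as a smooth function of $(x,D\eta)$, and $b$ as a smooth function of $(x,D\eta,D^2\eta,D^3\eta)$. Below, $\bar\partial^2Z$ stands for a finite sum of fixed smooth tangential operators of order at most two, applied to the components of $Z$.

**Lemma 4.** *Let $\sigma>0$, $\eta\in X^5$ and $v\in X^4$. Put $C_j=\partial_t^j(H'(\eta)v)-H'(\eta)\partial_t^jv$. Then, with polynomial bounds,*

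$$C_j\in H^{2.5-j}(\Gamma)\quad(j\le3),\qquad C_4=\bar\partial^2Z+R,\quad Z\in X^1,\ R\in H^{-1/2}(\Gamma).$$

*Proof.* In a chart, $H=-g^{\alpha\beta}n\cdot\eta_{,\alpha\beta}$, which is linear in second derivatives. Let $w_i$ denote either $\partial_t^i\eta$ or $\partial_t^{i-1}v$. Each term of $C_j$ is a smooth function of $(x,\bar\partial\eta)$, times one factor $\bar\partial^2w_i\in H^{2.5-i}(\Gamma)$, times some factors $\bar\partial w_i\in H^{3.5-i}(\Gamma)$. The indices $i$ are at most $j$ and add up to $j+1$.

The product rule gives the claim for $j\le3$. For $j=4$ it puts every term in $H^{-1/2}(\Gamma)$, except those of the form $u\,\bar\partial^2w_4$ with $u\in X^3$ and $w_4\in X^1$. For these, write

$$u\,\bar\partial^2w_4=\bar\partial^2(uw_4)-2\bar\partial(\bar\partial u\,w_4)+\bar\partial^2u\,w_4 .$$

The last two terms lie in $H^{-1/2}(\Gamma)$. ∎

### 2.4 The energy inequality

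Call a pair $(\eta,\bar h)$ *admissible* if, at all times considered,

$$\|\eta-\eta_0\|_4+\|\eta_{tt}-\eta_2\|_2+\|\bar h-h_0\|_3\le\delta_0 .$$

Put $\bar c=c(\bar h)$, and define a weight $\mu$, an operator $L$ and a space $B$ as follows.

| | $\mu$ | $L$ | $B$ |
|---|---|---|---|
| $\sigma>0$ | $\rho(\bar h)$ | $\sigma(1-\Delta_\Gamma)$ | $H^{-1}(\Gamma)$ |
| $\sigma=0$ | $1$ | multiplication by $n\cdot\eta_{tt}$ | $L^2(\Gamma)$ |

We fix $\delta_0$ so small that $\eta$ is an embedding, §2.2 applies, and $\mu$, $\bar c$ and $L$ are uniformly positive. For $\sigma=0$ this uses (H3), since $\eta_2=-\nabla h_0$.

**Lemma 5.** *Let $(\eta,\bar h)$ be admissible, with $M+\mathcal N(\eta,\bar h)\le K$. Suppose that*

$$V_t+\nabla Q=F,\qquad \bar cQ_t+\operatorname{div}V=G\quad\text{in }\Omega,$$

$$\mu Q_t=L(n\cdot V)+R+\partial_tZ+\bar\partial^2Z'\quad\text{on }\Gamma,$$

*where $Z,Z'$ are defined in $\Omega$ and vanish if $\sigma=0$. Then $e=\|(V,Q,Z,Z')\|_0+|\mu Q-Z|_B$ satisfies*

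$$e(t)\le P(M)e(0)+P(K)\int_0^t\Big(e+\|(F,G,\partial Z,\partial Z')\|_0+|R|_B\Big).$$

We apply this only to Lipschitz $V$ and $Q$.

*Proof.* First let $Z=Z'=0$. With the volume and area elements induced by $\eta$, the energy

$$\int_\Omega\mu\big(|V|^2+\bar cQ^2\big)+\int_\Gamma\mu Q\,L^{-1}(\mu Q)$$

is comparable to $e^2$, with constants $P(M)$. Differentiate it in time. The interior integral produces the flux $-2\int_\Gamma\mu Q\,n\cdot V$, and the boundary integral produces the opposite term. All other terms are bounded by $P(K)\,e\,(e+\|(F,G)\|_0+|R|_B)$.

Now let $\sigma>0$ and let $Z,Z'$ be general. By (E2), $L^{-1}\bar\partial^2$ is bounded on $L^2(\Gamma)$ and on $H^1(\Gamma)$. Its time derivative $-L^{-1}L_tL^{-1}\bar\partial^2$ is bounded on $L^2(\Gamma)$ by $P(K)$. Apply this operator to $Z'$ on each leaf of a collar $\Gamma\times[0,1)$, and cut off. This gives a function $Z''$ on $\Omega$ with

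$$LZ''=\bar\partial^2Z'\text{ on }\Gamma,\qquad\|Z''\|_0\le C\|Z'\|_0,\qquad\|\partial Z''\|_0\le P(K)\|\partial Z'\|_0 .$$

Apply the first case to $(V+nZ'',\,Q-Z/\mu)$, and bound $\|(Z,Z')\|_0$ by integrating in time. ∎

## 3. Smooth, almost compatible data

**Lemma 6.** *For every $\delta>0$ there are polynomials $\zeta^\flat,h^\flat$ in $t$, with coefficients in $C^\infty(\overline\Omega)$, that have the following properties. Here $\nabla$ is formed with $\zeta^\flat$.*

1. *At $t=0$, the time derivatives of $(\zeta^\flat,h^\flat)$ are within $\delta$ of $(\eta_j,h_j)$ in the norm $\mathcal N$. Moreover $\|\operatorname{curl}\zeta_t^\flat\|_{r-1}\le CW$ and $|\partial_t^mh^\flat|_B\le P(M)$ at $t=0$.*
2. *Modulo $O(t^m)$,*
$$\zeta^\flat_{tt}+\nabla h^\flat=0,\qquad c(h^\flat)h_t^\flat+\operatorname{div}\zeta_t^\flat=g^\flat,\qquad \big(\rho(h^\flat)h_t^\flat-\sigma\partial_tH(\zeta^\flat)\big)\big|_\Gamma=k^\flat,$$
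*where $g^\flat,k^\flat$ are polynomials of degree less than $m$ whose coefficients have $H^4$ norms at most $\delta$.*
3. *If $\sigma=0$, then $h^\flat$ is constant on $\mathbb R\times\Gamma$ and $k^\flat=0$.*

*Proof.* We use the following principle. Let $\Phi(x,y)$ be a smooth map into a product of Sobolev spaces, with $\Phi(x_0,y_0)=0$ and $D_x\Phi(x_0,y_0)$ Fredholm. The range of $D_x\Phi$ has a finite-dimensional complement $Y$ spanned by smooth functions. Apply the implicit function theorem to $\Phi$ modulo $Y$. As $y\to y_0$, it gives $x(y)\to x_0$ with $\Phi(x(y),y)\in Y$. In particular $\Phi(x(y),y)\to0$ in $C^\infty$.

In this proof the $\eta_j,h_j$ are variables near their given values, and $\zeta^\flat,h^\flat$ will be their Taylor polynomials. We always define

$$\eta_{j+2}=-\partial_t^j(\nabla h)|_{t=0}\qquad(j<m),$$

which gives the first equation in part 2.

Choose a smooth field $u$ close to $u_0$ in $H^4$, with $\operatorname{curl}u$ close to $\operatorname{curl}u_0$ in $H^{r-1}$. If $\sigma=0$, then $(\operatorname{div}u_0)\circ\eta_0=-c(h_0)h_1\in H^4$, and we also make the divergences close in $H^4$. Such a $u$ is obtained by a partition of unity, inward translation and mollification. The smooth approximation of $\eta_0$ is chosen after $u$.

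**Case $\sigma=0$.** Take $x=(h_0,\dots,h_5)$, where $h_j\in H^{4.5-j/2}$ has its given boundary value. Take

$$y=(\eta_0,\eta_1,h_6,h_7)\in H^{4.5}\times H^4\times H_0^1\times L^2.$$

For $j\le5$ put

$$\Phi_j=\partial_t^{j+1}(ch_t+\operatorname{div}v)|_{t=0}=\partial_t^j\big((ch_t)_t-\Delta h-\nabla_iv^l\nabla_lv^i\big)\big|_{t=0}\in H^{2.5-j/2}.$$

The term $\partial_t^{j+1}(ch_t)$ remains a smooth map when each $h_i$, $i\le5$, is only in $H^{3.5-i/2}$. So its $x$-derivative is compact. The remaining terms equal $-\Delta h_j$ plus a function of $y,h_0,\dots,h_{j-1}$. By (E1), $D_x\Phi$ is a triangular isomorphism plus a compact operator.

Apply the principle with $y$ smooth, $\eta_1=u\circ\eta_0$, and $h_6,h_7\in C_c^\infty(\Omega)$. Suppose that $h_j\in H^{s-j/2}$ for all $j$, where $s\ge4.5$. For $j=0,\dots,5$ in turn, smoothness of $\Phi_j$ gives $\Delta h_j\in H^{s-1-j/2}$, and hence $h_j\in H^{s+1-j/2}$. So $x(y)$ is smooth. The constant coefficient of $g^\flat$ is $c(h_0)h_1+(\operatorname{div}u)\circ\eta_0$, which is small in $H^4$. The other coefficients are multiples of the $\Phi_j$.

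**Case $\sigma>0$.** Write $\eta_1=w-\nabla h_{-1}$, where $h_{-1}=0$ at the base point. Take $x=(h_{-1},h_0,h_1,h_2)$ with $h_j\in H^{4-j}$, and

$$y=(\eta_0,w,h_3,h_4,q)\in H^5\times H^4\times H^1\times L^2\times H^{-1}(\Gamma).$$

For $j\le3$ put

$$\Phi_j=\partial_t^j\big(ch_t+\operatorname{div}v,\ \rho h_t-\sigma H'(\eta)v\big)\big|_{t=0}\in H^{3-j}(\Omega)\times H^{1.5-j}(\Gamma),$$

with $q$ in place of the undefined trace $h_4|_\Gamma$. Define the base value of $q$ by $\Phi_3=0$. It satisfies $|q|_{-1}\le P(M)$, by (2), Lemma 4 and the bound on $|n\cdot\eta_4|_1$. By (H2), $\Phi$ vanishes at the base point.

The product rule gives $\eta_{j+1}+\nabla h_{j-1}\in H^{5-j}$ for $j\ge1$. Together with Lemma 4, this yields

$$\Phi_j=\mathcal Dh_{j-1}+\big(c(h_0)h_{j+1}+\delta_{j0}\operatorname{div}w,\ \delta_{j3}\rho(h_0)q\big)+\Psi_j,$$

where $\mathcal D\psi=(-\Delta\psi,\ L\partial_n\psi+b\cdot\nabla\psi)$. Here $\Psi_j$ maps smoothly into $H^{4-j}(\Omega)\times H^{2.5-j}(\Gamma)$, a gain of one derivative. This gain persists when all Sobolev indices are raised equally.

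The operator $\mathcal D$ is Fredholm by (E1) and (E2). The derivatives of the $\Psi_j$ are compact. So are the terms obtained by varying the coefficients $c(h_0)$ and $\rho(h_0)$, since they need only $h_0\in H^3$. Hence $D_x\Phi$ is triangular with Fredholm diagonal, modulo a compact operator.

Apply the principle with $y$ smooth, $w=u\circ\eta_0$ and $q=h_4|_\Gamma$. This is possible because smooth pairs $(h_4,h_4|_\Gamma)$ are dense in $L^2\times H^{-1}(\Gamma)$. Neumann regularity, applied for $j=3,2,1,0$ in turn, improves each $h_{j-1}$ by one derivative. By repetition, $x(y)$ is smooth. Finally, $\operatorname{curl}\eta_1=(\operatorname{curl}u)\circ\eta_0$. ∎

## 4. The delayed problem

Let $S_x$ be extension to $\mathbb R^3$, followed by an even mollifier at scale $\varepsilon$. Fix $\theta\in C_c^\infty(1,2)$ with $\int\theta=1$ and $\int s\theta(s)\,ds=0$, and put

$$Sw(t)=\int\theta(s)\,S_xw(t-\varepsilon s)\,ds .$$

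Then $Sw(t)$ depends only on $w$ before time $t-\varepsilon$, and $S$ commutes with $\partial_t$. With suprema over $[t-2\varepsilon,t]$,

$$\|\partial^iSw\|_s\le C\varepsilon^{-i}\sup\|w\|_s,\qquad\|(1-S)w\|_s\le C\varepsilon^i\sup\|\partial^iw\|_s\qquad(i\le2). \tag{3}$$

The unknowns are $(\zeta,h)$, and they equal $(\zeta^\flat,h^\flat)$ for $t\le0$. In §§4–5 we put

$$v=\zeta_t,\qquad\eta=S\zeta,\qquad\bar h=Sh,\qquad d=v-\eta_t=(1-S)v,$$

and we form $\nabla,n,\bar c,\mu,L$ with $(\eta,\bar h)$. The approximate problem is

$$v_t+\nabla h+\Theta=f,\qquad\text{where }\Theta_i=d\cdot\nabla_i\eta_t, \tag{4a}$$

$$\bar ch_t+\operatorname{div}v=g, \tag{4b}$$

$$\mu h_t-\sigma\partial_tH(\eta)-L(n\cdot d)=k\quad\text{on }\Gamma. \tag{4c}$$

The two terms containing $d$ vanish in the limit. The term $L(n\cdot d)$ gives the boundary condition the form required by Lemma 5. The term $\Theta$ preserves Kelvin's circulation theorem, because (4a) is equivalent to

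$$\partial_t(D\eta^Tv)+D\big(h-\tfrac12|\eta_t|^2\big)=D\eta^Tf. \tag{5}$$

**The forcing.** Let $R_\varepsilon$ be the triple of left sides of (4), evaluated on $(\zeta^\flat,h^\flat)$, and let $R^\flat=(0,g^\flat,k^\flat)$. Fix $\delta$. Near $t=0$, the difference $R_\varepsilon-R^\flat$ is a fixed smooth function that is $O(t^m)$, plus a term that is $O(\varepsilon^2)$ in $C^\infty$. With a cutoff $\chi$ equal to $1$ near $0$, define

$$(f,g,k)=R^\flat+\chi(t/\tau)(R_\varepsilon-R^\flat),\qquad\tau^m=\varepsilon^{3/2}.$$

For $j\le m$, the $j$th time derivative of the last term is $O(\tau^{m-j})$ in every spatial norm. It is supported in $|t|\le C\tau$. So we can fix $\varepsilon=\varepsilon(\delta)\le\delta$ such that, in the norm of $H^5(\Omega)\times H^4(\Omega)\times H^4(\Gamma)$,

$$\sum_{j<m}\sup_{[0,1]}\|\partial_t^j(f,g,k)\|+\int_0^1\|\partial_t^m(f,g,k)\|\le C\delta,\qquad\text{and}\qquad\|f\|_3+|k-k^\flat|_3\le\varepsilon. \tag{6}$$

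We also require $\mathcal N(\zeta^\flat,h^\flat)\le P(M)$ on $[-2\varepsilon,0]$.

**Lemma 7.** *Suppose (4) has a smooth solution up to time $t_0\ge0$. Then $(\eta,\bar h)$ is known and smooth up to time $t_0+\varepsilon$. If it is admissible on $[0,t_1]$, where $t_1\le t_0+\varepsilon$, then the solution extends smoothly to time $t_1$.*

*Proof.* On $[0,t_1]$, (4) is a linear system for $(v,h)$ with known smooth coefficients. Its solutions are unique by Lemma 5. Subtract $(\zeta_t^\flat,h^\flat)$. The difference has zero initial data and smooth sources that vanish near $t=0$. By (5), we may seek it in the form $(\nabla\phi+\text{a known field},\,-\phi_t)$. The system becomes

$$\bar c\phi_{tt}-\Delta\phi=g_1\ \text{ in }\Omega,\qquad\partial_n\phi+L^{-1}(\mu\phi_{tt})=k_1\ \text{ on }\Gamma,$$

with $g_1,k_1$ smooth and zero near $t=0$. Its weak form, for $\psi\in H^1(\Omega)$, is

$$\int_\Omega\mu\bar c\,\phi_{tt}\psi+\int_\Gamma\mu\psi\,L^{-1}(\mu\phi_{tt})+\int_\Omega\nabla\phi\cdot\nabla(\mu\psi)=\int_\Omega\mu g_1\psi+\int_\Gamma\mu k_1\psi .$$

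The first two terms form an equivalent scalar product on $L^2(\Omega)\times B$, depending smoothly on $t$.

Use Galerkin's method with zero data. Differentiate the Galerkin equations $j$ times in $t$ and take $\psi=\partial_t^{j+1}\phi$. Integrate by parts in $t$ the terms containing $D\partial_t^{j+1}\phi$. Gronwall's inequality and induction on $j$ bound every $\partial_t^j\phi$ in $H^1$.

The limit is a solution that is smooth in time with values in $H^1$. If it is smooth in time with values in $H^s$, Neumann regularity gives the same with $H^{s+1}$. Hence it is smooth. ∎

## 5. The uniform estimate

Put $N(t)=M+\sup_{[-2\varepsilon,t]}\mathcal N(\zeta,h)$, so that $N(0)\le P(M)$.

**Proposition 8.** *There is a polynomial $P_0$ with the following property. Suppose (4) has a smooth solution on $[0,T]$, with $(\eta,\bar h)$ admissible and $N(T)\le K$. If $T+\delta$ is small in terms of $K$ and $W$, then $N(T)\le P_0(M)$.*

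Write $x\lesssim y$ for $x\le P(N(t))\,y$. Call a quantity *controlled* if it is at most $P(M)$ once $T+\delta$ is small in terms of $K$ and $W$. Integration in time gives the rule

$$\text{if }\|w\|+\|w_t\|\lesssim1\text{ in some norm, then }\|w\|\text{ is controlled.} \tag{$*$}$$

The $m$th time derivatives of the forcing will occur only under time integrals. By (6) the forcing is therefore harmless, and we usually omit it.

### Step 1. Interior relations

By (3), $\mathcal N(\eta,\bar h)\lesssim1$, and each further derivative of $\eta$ costs a factor $\varepsilon^{-1}$. The smallness of $d$ pays for these factors:

$$[\partial d]_3\lesssim1,\qquad[d]_3\lesssim\varepsilon,\qquad[d]_2\lesssim\varepsilon^2. \tag{7}$$

In particular, using $Dh=-D\eta^T(v_t+\Theta)$ for the second bound,

$$[\partial\Theta]_3\lesssim[\nabla\eta_t]_3[\partial d]_3+[\partial\nabla\eta_t]_3[d]_3\lesssim1,\qquad[D^2h]_{3-\kappa}\lesssim1. \tag{8}$$

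Taking the curl of (5) in the labels gives Cauchy's formula:

$$\operatorname{curl}v=\Pi\omega,\quad\text{where }\Pi=\frac{D\eta}{\det D\eta},\quad\omega=\sum_lDv^l\times D\eta^l,\quad\omega_t=\sum_lDf^l\times D\eta^l. \tag{9}$$

Thus $[\partial_t\operatorname{curl}v]_3\lesssim1$ and $\|\operatorname{curl}v\|_{r-1}\lesssim W$.

We claim that, for $j<m$,

$$\nabla\partial_t^jh+\partial_t^{j+1}v,\quad\operatorname{div}\partial_t^jv+\bar c\,\partial_t^{j+1}h,\quad\operatorname{curl}\partial_t^jv\quad\text{are controlled in }H^{3-\kappa j}. \tag{10}$$

To see this, apply $\partial_t^j$ to (4a), (4b) and $\operatorname{curl}v$. Let $A=(D\eta)^{-1}$. The commutators and their time derivatives are sums of products $\partial_t^iy\,\partial_t^{i'}z$ with $i+i'\le j$. Here $y\in\{A_t,\bar c_t\}$ and $z\in\{Dv,Dh,h_t\}$ are bounded in $X^3$, so these products are bounded in $H^{3-\kappa j}$. Hence $(*)$ controls the commutators. It also controls $\partial_t^j\Theta$ and $\partial_t^j\operatorname{curl}v$, which proves (10).

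Next, $A_t\,D^2\zeta$, $DA\,Dv$ and $\partial\bar c\,\partial h$ are bounded in $H^{r-2}$. Modulo such terms,

$$\partial_t(\operatorname{div}D_i\zeta+\bar cD_ih)=0,\qquad\partial_t\operatorname{curl}D_i\zeta=D_i\operatorname{curl}v. \tag{11}$$

Integrating in time, we find that

$$\operatorname{div}D_i\zeta+\bar cD_ih\quad\text{and}\quad\operatorname{curl}D_i\zeta\quad\text{are controlled in }H^{r-2}. \tag{12}$$

This is the only place where $W$ enters, and it is multiplied by $T$.

It remains to control $\|\partial_t^m(v,h)\|_0$, and a term $\Lambda$ of Lemma 3 for each of

$$w=\partial_t^jv\ \text{ with } s=4-\kappa j\ \ (j<m),\qquad w=\bar\partial\zeta\ \text{ with } s=r-1. \tag{13}$$

Step 2 does this for $\sigma>0$, and Step 3 for $\sigma=0$.

### Step 2. The case $\sigma>0$

By (2), the boundary condition reads

$$\mu h_t=\sigma H'(\eta)v-b\cdot d. \tag{14}$$

Since $[\partial^ib]_2\lesssim\varepsilon^{-i}$, (7) gives $[b\cdot d]_4\lesssim\sum_{i\le2}[\partial^ib]_2[d]_{4-i}\lesssim1$.

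Put $V=\partial_t^4v$ and $Q=\partial_t^4h$. As in Step 1, they satisfy the interior equations of Lemma 5 with $\|(F,G)\|_0\lesssim1$. Four time derivatives of (14) give

$$\mu Q_t=L(n\cdot V)+\partial_tZ+\sigma C_4-b_t\cdot v_{ttt}-2\mu_{tt}h_{ttt}-3\mu_{ttt}h_{tt},$$

where

$$Z=b\cdot v_{ttt}-\partial_t^3(b\cdot d)-4\mu_th_{ttt}-\mu_{ttt}h_t,\qquad[Z]_1\lesssim1.$$

The last three terms of the boundary equation are products of two $H^1(\Omega)$ functions, so they are bounded in $B$. Lemma 4 puts $C_4$ in the required form, and Lemma 6 bounds $e(0)$. By Lemma 5, $\|\partial_t^4(v,h)\|_0$ is controlled and $|\partial_t^4h|_{-1}\lesssim1$.

For $w=\partial_t^jv$ with $j\le3$, (14) gives

$$\sigma H'(\eta)w=\partial_t^j(\mu h_t+b\cdot d)-\sigma C_j .$$

If $j=3$, the right side is bounded in $H^{-1}(\Gamma)$. If $j\le2$, it is bounded in $H^{2.5-j}(\Gamma)$. In that case $H'(\eta)\bar\partial w$ is bounded in $H^{1.5-j}(\Gamma)$, because the commutator has the form $H^{2.5}\cdot\bar\partial^2w+H^{1.5}\cdot\bar\partial w$. Now (2) and (E2) yield

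$$|n\cdot v_{ttt}|_1\lesssim1,\qquad|n\cdot\bar\partial\partial_t^jv|_{3.5-j}+|n\cdot\bar\partial^2\partial_t^jv|_{2.5-j}\lesssim1\quad(j\le2). \tag{15}$$

Let $z$ be $n\cdot v_{ttt}$ or $n\cdot\bar\partial\partial_t^jv$ with $j\le2$. Then $[z]_1\lesssim1$, so

$$|z(t)-z(0)|_0^2\le C\|z(t)-z(0)\|_0\|z(t)-z(0)\|_1\lesssim T.$$

Interpolation with (15) controls $|n\cdot v_{ttt}|_{1/2}$ and $|n\cdot\bar\partial\partial_t^jv|_{2.5-j}$. Also, (15) and $(*)$ control $|n\cdot\bar\partial^2\zeta|_{2.5}$. These are the terms $\Lambda$ required in (13).

### Step 3. The case $\sigma=0$

Give $\bar\partial$ weight $1$ and $\partial_t$ weight $\frac12$. Let $\mathcal T=\bar\partial^{4-i}\partial_t^{2i}$ with $0\le i\le3$, or let $\mathcal T=\partial_t^7$ and put $i=0$. By the definition of $N$ and the trace theorem,

$$\|\mathcal T(\zeta,\eta,v,\eta_t)\|_0+|\mathcal T(\zeta,\eta)|_0\lesssim1. \tag{16}$$

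Leibniz' rule splits $\mathcal T$ into subproducts $\mathcal T_0,\mathcal T_1,\dots$ of weights $s_0,s_1,\dots$. A proper subproduct has weight at most $3$, with one exception: $\mathcal T$ with one $\partial_t$ removed, when $i\ge1$. That subproduct has weight $3.5$ and contains a $\bar\partial$. Define

$$V=\mathcal Tv-\mathcal T\eta\cdot\nabla v-2i\,\mathcal T\zeta\cdot\nabla\eta_t,\qquad Q=\mathcal Th-\mathcal T\eta\cdot\nabla h .$$

**Interior equations.** Every vector field $Y$ in the variables $(t,x)$ satisfies $Y\nabla_jw=\nabla_jYw-\nabla_jY\eta\cdot\nabla w$. Iterating,

$$\mathcal T\nabla_jw=\nabla_j(\mathcal Tw-\mathcal T\eta\cdot\nabla w)+\mathcal T\eta\cdot\nabla\nabla_jw+\sum\pm\nabla\mathcal T_1\eta\cdots\nabla\mathcal T_q\eta\,\nabla\mathcal T_0w,$$

where all the subproducts are proper. Take $w=h$ or $w=v$. The factors in the sum lie in $H^{3.5-s_l}$ and $H^{3-s_0}$. So the products are bounded in $L^2$ unless $s_0=3.5$.

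In that case the only other factor is $\nabla\eta_t$. For $w=h$ the term is bounded in $L^2$ by (8). In $\mathcal T\operatorname{div}v$ these terms add up to $-2i\,\nabla_j\eta_t^l\,\nabla_l\mathcal T\zeta^j$. Modulo $L^2$, this is the divergence of the last term of $V$.

Each term of $[\mathcal T,\bar c]h_t$ consists of derivatives of total weight at most $3$ applied to $\partial\bar c$ and $\partial h$, so it is bounded in $L^2$. So are $\mathcal T\Theta$, $\partial_t(V-\mathcal Tv)$ and $\partial_t(Q-\mathcal Th)$, by (8) and (16). Thus $V,Q$ satisfy the interior equations of Lemma 5 with $\|(F,G)\|_0\lesssim1$.

**Boundary equation.** Put $a=(n\cdot\eta_{tt})n$, with $n$ extended as in §2.3. Then (4c) reads $h_t=a\cdot d+k$, and

$$[\partial^la]_3+[\partial^lDa]_{2.5}\lesssim\varepsilon^{-l}\qquad(l\le2).$$

Each term $\mathcal T_1a\cdot\mathcal T_0d$ of the commutator $[\mathcal T,a]\cdot d$ is bounded in $L^2(\Gamma)$:

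- If $\mathcal T_1=\partial_t$, then $\mathcal T_0d=\mathcal T(\zeta-\eta)$, and (16) applies.
- If $1\le s_1\le2.5$, the term is bounded in $H^{3.5-s_1}\cdot H^{4-s_0}\subset H^1(\Omega)$.
- If $s_1\ge3$ and $\mathcal T_1\ne\mathcal T$, then $\|\mathcal T_1a\|_1\lesssim\varepsilon^{-1}$ and $\|\mathcal T_0d\|_2\lesssim\varepsilon$.
- If $\mathcal T_1=\mathcal T$, then $\|\mathcal Ta\|_1\lesssim\varepsilon^{-2}$ and $\|d\|_2\lesssim\varepsilon^2$.

Next, $|a+\nabla h|\lesssim\varepsilon$ pointwise on $\Gamma$. Indeed, the normal part of this vector is $n\cdot(f-\Theta-d_t)$. Its tangential part is the tangential gradient of $h=\text{const}+\int_0^t(a\cdot d+k)$. Both are $\lesssim\varepsilon$ by (6) and (7).

Since $|\mathcal T\eta_t|_0\lesssim\varepsilon^{-1}$, we obtain, modulo terms bounded in $L^2(\Gamma)$,

$$Q_t\equiv a\cdot\mathcal Tv-(a+\nabla h)\cdot\mathcal T\eta_t\equiv a\cdot\mathcal Tv\equiv a\cdot V=L(n\cdot V). \tag{17}$$

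At $t=0$ we have $\mathcal Th=0$ on $\Gamma$, so $e(0)\le P(M)$. Lemma 5 controls $\|(V,Q)\|_0$ and $|Q|_0$. By $(*)$, $\|V-\mathcal Tv\|_0$ and $\|Q-\mathcal Th\|_0$ are controlled. By (17) and $(*)$, so is $|Q-a\cdot\mathcal T\zeta|_0$. Hence

$$\|\mathcal T(v,h)\|_0\quad\text{and}\quad|n\cdot\mathcal T\zeta|_0\quad\text{are controlled.}$$

This includes $\|\partial_t^7(v,h)\|_0$ and supplies every term $\Lambda$ required in (13). Use Lemma 3(a) for $\partial_t^{2i}v$, and Lemma 3(b) for $\partial_t^{2i-1}v=\partial_t^{2i}\zeta$ and for $\bar\partial\zeta$.

### Step 4. Conclusion

By $(*)$, the terms $\|w\|_0$ in Lemma 3 are controlled, as are $\|\partial_t^jh\|_0$ for $j<m$ and $\|\zeta\|_4$.

We argue by downward induction on $j<m$. Suppose $\partial_t^{j+1}(v,h)$ is controlled in $H^{3-\kappa j}$, as we have shown for $j=m-1$. Then (10) and Lemma 3 control $\partial_t^j(v,h)$ in $H^{4-\kappa j}$. Since $\kappa\le1$, the induction continues down to $j=0$.

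Now $\|h\|_4$ is controlled, so (12) controls the divergence and curl of $D_i\zeta$ in $H^{r-2}$. The same follows for $\bar\partial\zeta$. Lemma 3(b) controls $\|\bar\partial\zeta\|_{r-1}$. Lemma 3(a), with $w=D_i\zeta$ and $l=1$, then controls $\|\zeta\|_r$. This proves Proposition 8. ∎

## 6. Proofs of Theorem 1 and Proposition 2

### Existence

We may assume $N(0)\le P_0(M)$. Take $K=2P_0(M)$, and take $T$ and $\delta$ small.

Suppose (4) has been solved up to $t_0<T$, with $N(t_0)\le K$. Up to time $t_0+\varepsilon$, the quantity defining admissibility is at most $C(T+\delta)K\le\delta_0$, by (3) and Lemma 6. So Lemma 7 extends the solution to $\min(t_0+\varepsilon,T)$. Proposition 8 and continuity keep $N\le P_0(M)$ there. Hence the solution reaches time $T$, which does not depend on $\delta$.

Let $\delta\to0$. By the Arzelà–Ascoli theorem, a subsequence of $(\zeta,v,h)$ converges in $C([0,T];H^4\times H^3\times H^3)$. Call the limit $(\eta,v,h)$. By (3) and interpolation, $(S\zeta,Sv,Sh)$ has the same limit. Both $d$ and the forcing tend to zero.

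So the limit has the prescribed data and solves the interior equations. On $\Gamma$ it satisfies $\partial_t(p(h)-\sigma H(\eta))=0$. By (H2), it solves (1).

The bound on $N$, the bound (8) on $D^2h$, and the bounds (15) pass to the limit by weak lower semicontinuity. Since $J=\rho(h_0)/\rho(h)$, they give $\sup E\le P(M)$. For small $T$, the lower bounds on $\rho$ and $-\partial_np$ follow by continuity.

### Uniqueness

Let $(\tilde\eta,\tilde v,\tilde h)$ be another solution with the same data and bounded $E$, and put $\xi=\tilde\eta-\eta$. It suffices to prove equality for a short time, since we can restart from any time up to which the solutions agree. We use Lemma 5 with the pair $(\eta,h)$. Constants may now depend on both solutions.

**Case $\sigma>0$.** Put $V=\xi_t$, $Q=\tilde h-h$ and

$$y=\|\xi\|_1+\|(V,Q)\|_0+|Q|_{-1}.$$

The interior equations of Lemma 5 hold with $\|(F,G)\|_0\lesssim y$. On $\Gamma$,

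$$\mu Q_t=L(n\cdot V)+b\cdot\xi_t+\sigma\big(H'(\tilde\eta)-H'(\eta)\big)\tilde v-\big(\rho(\tilde h)-\rho(h)\big)\tilde h_t .$$

The third term has the form $u\,\bar\partial^2\xi+u'\,\bar\partial\xi$, with $u\in X^3$ and $u'\in X^2$. So Lemma 5 applies with $Z=b\cdot\xi$, $Z'=u\xi$ and $|R|_{-1}\lesssim y$. It gives

$$\|(V,Q)\|_0+|Q|_{-1}\lesssim|\xi|_0+\int_0^ty .$$

By the mass equation and (9), the time derivatives of $\operatorname{div}\xi+cQ$ and $\operatorname{curl}\xi$ are $O(y)$ in $L^2$. Subtract the boundary conditions in (1). Then $L(n\cdot\xi)$ equals $p(\tilde h)-p(h)$ plus terms of order at most one in $\xi$. By (E2), $|n\cdot\xi|_1\lesssim|Q|_{-1}+|\xi|_0$.

Lemma 3 now gives $y\lesssim|\xi|_0+\int_0^ty$. Also $|\xi|_0^2\lesssim\|\xi\|_1\|\xi\|_0\lesssim y\int_0^ty$. Hence $y\lesssim\int_0^ty$, and $y=0$.

**Case $\sigma=0$.** Let $\tilde\nabla$ be formed with $\tilde\eta$, and put

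$$V=\xi_t-\xi\cdot\tilde\nabla\tilde v,\qquad Q=\tilde h-h-\xi\cdot\tilde\nabla\tilde h,\qquad y=\|(\xi,V,Q)\|_0+|Q|_0 .$$

We have the exact identity $\nabla_j=\tilde\nabla_j+\nabla_j\xi\cdot\tilde\nabla$. It shows that the interior equations of Lemma 5 hold with $F,G=O(|\xi|+|V|+|Q|)$ pointwise.

On $\Gamma$ we have $Q=\xi\cdot\tilde v_t$. Differentiate in time and use the momentum equation. Since $v_t$ is normal to $\eta(\Gamma)$, this gives

$$Q_t=\tilde v_t\cdot V-\xi\cdot\tilde\nabla\tilde h_t=L(n\cdot V)+\xi_{tt}\cdot V-\xi\cdot\tilde\nabla\tilde h_t .$$

Both $\tilde\nabla\tilde h_t$ and $\tilde\nabla\tilde h$ are normal to $\tilde\eta(\Gamma)$, and the latter does not vanish. So the last term is $O(|Q|)$. For the quadratic term, interpolate between $L^2$ and the known bounds:

$$|\xi_{tt}\cdot V|_0\lesssim\|\xi_{tt}\|_1\|V\|_1\lesssim\|(\xi,\tilde h-h)\|_2\|V\|_1\lesssim y^{1/2}y^{1/2}.$$

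Lemma 5 gives $y\lesssim\int_0^ty$, so $y=0$. This completes the proof of Theorem 1. ∎

### Necessity of (V)

For a solution of (1), formula (9) holds with the time-independent field $\omega=\Pi(0)^{-1}(\operatorname{curl}u_0)\circ\eta_0\in H^3$. The second identity in (11) uses only $\eta\in H^r$ and $v\in H^4$. It gives

$$\partial_t\operatorname{curl}D_i\eta=\Pi\,D_i\omega\quad\text{modulo }L^\infty(0,T;H^{r-2}).$$

Integrating in time, $\big(\int_0^t\Pi\big)D_i\omega\in H^{r-2}$. For small $t>0$ the matrix $\int_0^t\Pi$ is invertible, with inverse in $H^{r-1}$. Hence $\omega\in H^{r-1}$, which is (V). This proves Proposition 2. ∎
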